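\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\L{\mathcal L}
\def\Tp{\mathcal T}
\def\D{\Delta}
\def\La{\Lambda}
\def\ii{\mathrm i}
\def\dd{\,\mathrm d}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title[$L_p$-error of Lissajous-Chebyshev interpolation]{A short proof of the $L_p$-error estimate\\ for Lissajous-Chebyshev interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kolomoitsev, Lomako, and Prestin on the weighted $L_p$-error of interpolation at the Lissajous-Chebyshev nodes for functions with a mixed derivative of bounded Hardy-Krause variation. The theorem is obtained in full, including the logarithmic factor for $p=1$. The necessary Marcinkiewicz-Zygmund inequality is proved along the way, for all $p$ at once.
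\end{abstract}

\maketitle

\section{Introduction}

Let $J=[-1,1]$, and let $m,n\in\N$ be relatively prime. The Lissajous-Chebyshev nodes are the points
$$
{\rm LC}_{m,n}=\Big\{(\cos nt,\cos mt)\,:\, t=\frac{\pi k}{mn},\ k=0,\dots,mn\Big\}\subset J^2.
$$
For $n=m+1$ they are the Padua points of Caliari, De Marchi, and Vianello~\cite{CMV}. Erb~\cite{E} constructed the interpolation polynomial $\L_{m,n}f$ at these nodes and studied its mean convergence. Dencker, Erb, Kolomoitsev, and Lomako~\cite{DEKL} showed that the Lebesgue constant has the order $\log(m+1)\log(n+1)$. Throughout the paper,
$$
K_p(m,n)=\begin{cases}\log(m+1)\log(n+1), & p=1\ \text{or}\ p=\infty,\\ 1, & 1<p<\infty.\end{cases}
$$

Rates of convergence in the space $L_{p,w}$ with the Chebyshev weight were found by Kolomoitsev, Lomako, and Prestin~\cite{KLP}. The simplest case of their result reads:

\smallskip
\noindent\emph{if $f$ has bounded Hardy-Krause variation and $1\le p<\infty$, then}
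\begin{equation}\label{int}
\Vert f-\L_{m,n}f\Vert_{L_{p,w}(J^2)}=\mathcal O\big(K_p(m,n)(m^{-1/p}+n^{-1/p})\big).
\end{equation}
The full statement, \cite[Theorem~4.2]{KLP}, is Theorem~\ref{main} below.

The proof in~\cite{KLP} starts from a Marcinkiewicz-Zygmund (MZ) inequality. This is taken from~\cite{E} for $1<p<\infty$ and deduced from the bound for the Lebesgue constant for $p=1$. That bound is itself substantial: in~\cite{DEKL} and~\cite{KL18} it is proved, in any dimension, by direct estimates of polyhedral Dirichlet kernels. Next, $\L_{m,n}$ is compared with two tensor product interpolation operators of de la Vall\'ee-Poussin type. Their errors are estimated by means of one-sided approximation~\cite{SP} and by repeating the arguments of Prestin and Tasche~\cite{PT}.

In this paper, we prove the theorem without any of these results. There are two ideas.

First, the spectrum of $\L_{m,n}f$ is essentially a rhombus, that is, a rectangle with four corners removed. After a smooth cutoff, each corner is an intersection of two strips, and the Fourier projection onto a strip is a one-dimensional operator. The resulting identity~\eqref{rhomb} gives the MZ inequality with the factor $K_p(m,n)$ for all $p$ simultaneously.

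Second, we approximate $f$ in the supremum of the discrete $\ell_p$-norms over all shifts of a grid. This norm controls both the $L_p$-error and the error at the nodes. It is translation invariant, so the usual proof of Jackson's theorem works in it. The sums of first differences at which that proof arrives are exactly the sums that define the variations.

The individual tools are old. The duality argument in Lemma~\ref{mz} is the classical one~\cite[Ch.~X]{Z}; for its use at the Padua and Lissajous nodes see~\cite{BDVX}, \cite{E}. Cutting a polygon out by half-planes is the standard way to treat polygonal Fourier sums when $1<p<\infty$. The supremum over shifted grids and Lemma~\ref{nik} are due to Nikol'skii~\cite[Ch.~3]{N}. The means in Subsection~\ref{secJ} are those of Jackson and Stechkin~\cite[Ch.~7]{DL}, and the splitting~\eqref{split} is familiar from blending approximation, cf.~\cite{PT}, \cite{KLP}. For univariate interpolation, integral and discrete norms are combined in~\cite{KL23} and~\cite{ACK}. Our contribution is the use of~\eqref{rhomb} to obtain the anisotropic logarithmic factor, and the way these tools are put together.

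Section~2 fixes the notation and lists the facts that we quote. The theorem is stated in Section~3 and proved in Section~4.

\section{Notation and preliminary results}

Let $B(J^2)$ be the space of bounded measurable real functions on $J^2$. For $1\le p<\infty$, we put
$$
\Vert f\Vert_{L_{p,w}(J^2)}^p=\int_{J^2}\frac{|f(x,y)|^p\dd x\dd y}{\sqrt{1-x^2}\sqrt{1-y^2}},\qquad
\Vert g\Vert_{L_{p,w}(J)}^p=\int_{J}\frac{|g(x)|^p\dd x}{\sqrt{1-x^2}}.
$$
The following result serves only to define $\L_{m,n}$.

\begin{proposition}\label{erb} (See~\cite{E}.)
Let $m$ and $n$ be relatively prime. Then ${\rm LC}_{m,n}$ consists of the points $(\cos\frac{\pi i}{m},\cos\frac{\pi j}{n})$ with $0\le i\le m$, $0\le j\le n$, and $i+j$ even. For each $f\in B(J^2)$, exactly one polynomial $\L_{m,n}f$ in the span of
$$
\cos(k\arccos x)\cos(l\arccos y),\qquad k,l\in\Z_+,\quad \frac km+\frac ln<1\ \ \text{or}\ \ (k,l)=(0,n),
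$$
agrees with $f$ on ${\rm LC}_{m,n}$.
\end{proposition}

We work on $\T=\R/2\pi\Z$ and $\T^2$. Integrals over them and the norms $\Vert\cdot\Vert_p$ refer to the Lebesgue measure of total mass one. If $f^*(\phi,\psi)=f(\cos\phi,\cos\psi)$, then $\Vert f\Vert_{L_{p,w}(J^2)}=\pi^{2/p}\Vert f^*\Vert_p$. Denote
\begin{align*}
R&=\{(k,l)\in\Z^2: n|k|+m|l|<mn\},\\
\La&=\{(\pi i/m,\pi j/n): 0\le i<2m,\ 0\le j<2n,\ i+j\ \text{even}\}.
\end{align*}
Let $\Tp_R$ be the space of trigonometric polynomials with spectrum in $R$, and let $\Tp$ be the span of $\Tp_R$ and $\cos n\psi$. By Proposition~\ref{erb},
\begin{equation}\label{interp}
(\L_{m,n}f)^*\in\Tp\qquad\text{and}\qquad (\L_{m,n}f)^*=f^*\ \text{ on }\La.
\end{equation}

By a \emph{grid} we mean the points
$$
\phi_i=\phi_0+\frac{\pi i}m,\quad 0\le i<2m,\qquad \psi_j=\psi_0+\frac{\pi j}n,\quad 0\le j<2n,
$$
with arbitrary $\phi_0,\psi_0\in\R$. With the usual modification for $p=\infty$, we set
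$$
\Vert G\Vert_{p,\La}^p=\frac1{2mn}\sum_{z\in\La}|G(z)|^p,\qquad
\Vert G\Vert_{p,*}^p=\sup_{\phi_0,\psi_0}\frac1{4mn}\sum_{i,j}|G(\phi_i,\psi_j)|^p.
$$
Since $\Vert G\Vert_p^p$ is the average of the last expression over $(\phi_0,\psi_0)$, and $\La$ is half of a grid, we have
\begin{equation}\label{norms}
\Vert G\Vert_p\le \Vert G\Vert_{p,*},\qquad \Vert G\Vert_{p,\La}\le 2\Vert G\Vert_{p,*}.
\end{equation}

We quote two classical facts, both for $1\le p\le\infty$ (see~\cite{Z}).

1) Bernstein's inequality: $\Vert T'\Vert_p\le m\Vert T\Vert_p$ for every trigonometric polynomial $T$ of degree at most $m$.

2) If an interval $I$ contains at most $N$ integers, then the Fourier sum $s_Ig(t)=\sum_{k\in I}\widehat g(k)e^{\ii kt}$ satisfies
\begin{equation}\label{riesz}
\Vert s_Ig\Vert_p\le\sigma_p(N)\Vert g\Vert_p,
\end{equation}
where $\sigma_p(N)=C_p$ for $1<p<\infty$ (M.~Riesz) and $\sigma_p(N)=C\log(N+1)$ for $p=1,\infty$ (the $L_1$-norm of the Dirichlet kernel).

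Finally, fix a Schwartz function $\kappa$ on $\R$ such that $\widehat\kappa(\xi)=\int_\R\kappa(t)e^{\ii\xi t}\dd t$ equals $1$ for $|\xi|\le1/4$ and $0$ for $|\xi|\ge1/2$. For $\lambda>0$, the operator
$$
M_\lambda g(\phi)=\int_\R\kappa(t)g(\phi+\lambda t)\dd t=\sum_{k\in\Z}\widehat\kappa(\lambda k)\widehat g(k)e^{\ii k\phi}
$$
is the convolution with a trigonometric polynomial of degree less than $1/(2\lambda)$. Its norm in every $L_p(\T)$ is at most $\Vert\kappa\Vert_{L_1(\R)}$.

The letter $C$ stands for constants that depend at most on $p$ and on the orders $r,s$ of the derivatives below.

\section{Main result}

For $f:J^2\to\R$, let $V_{1,J}(f)(y)$ and $V_{2,J}(f)(x)$ be the total variations of $f(\cdot,y)$ and $f(x,\cdot)$ on $J$. Let
$$
H_{J^2}(f)=\sup\sum_{k,l}|f(\xi_{k+1},\eta_{l+1})-f(\xi_{k+1},\eta_l)-f(\xi_k,\eta_{l+1})+f(\xi_k,\eta_l)|,
$$
where the supremum is over all finite increasing sequences $(\xi_k)$, $(\eta_l)$ in $J$. The Hardy-Krause class $HBV(J^2)$ consists of those $f$ for which $H_{J^2}(f)$ is finite and $V_{1,J}(f)$, $V_{2,J}(f)$ are each finite at some point. Such functions are bounded.

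We write $F^{(r,s)}=\partial_\phi^r\partial_\psi^sF$ for derivatives of a periodic function on $\R^2$ and, as in~\cite{KLP},
$$
\widetilde D^{(r,s)}f(x,y)=(f^*)^{(r,s)}(\arccos x,\arccos y).
$$

\begin{theorem}\label{main} (See~\cite[Theorem~4.2]{KLP}.)
Let $1\le p<\infty$, $r,s\in\Z_+$, and let $m,n\in\N$ be relatively prime. If $f\in B(J^2)$ and $\widetilde D^{(r,s)}f\in HBV(J^2)$, then
\begin{equation}\label{est}
\Vert f-\L_{m,n}f\Vert_{L_{p,w}(J^2)}\le CK_p(m,n)\,\Omega,
\end{equation}
where $C=C(p,r,s)$ and
\begin{equation*}
\begin{split}
\Omega={}&m^{-r-\frac1p}\Vert V_{1,J}(\widetilde D^{(r,0)}f)\Vert_{L_{p,w}(J)}+n^{-s-\frac1p}\Vert V_{2,J}(\widetilde D^{(0,s)}f)\Vert_{L_{p,w}(J)}\\
&+m^{-r-\frac1p}n^{-s-\frac1p}H_{J^2}(\widetilde D^{(r,s)}f).
\end{split}
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor} (See~\cite[Corollary~4.1]{KLP}.)
For $r,s\in\{0,1\}$, Theorem~\ref{main} remains true when each $\widetilde D^{(a,b)}f$ is replaced by $(1-x^2)^{a/2}(1-y^2)^{b/2}\partial_x^a\partial_y^bf$. In particular, \eqref{int} holds for $f\in HBV(J^2)$.
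\end{corollary}

\section{Proof of the main result}

\subsection{Marcinkiewicz-Zygmund inequalities}

In this subsection, $1\le p\le\infty$.

\begin{lemma}\label{nik}
If $T$ is a univariate trigonometric polynomial of degree at most $m$, then on every grid
\begin{equation}\label{nik1}
\Big(\frac1{2m}\sum_i|T(\phi_i)|^p\Big)^{1/p}\le(1+\pi)\Vert T\Vert_p.
\end{equation}
Consequently, $\Vert Q\Vert_{p,*}\le(1+\pi)^2\Vert Q\Vert_p$ for all $Q\in\Tp_R$.
\end{lemma}

\begin{proof}
Let $h=\pi/m$. For $t\in[\phi_i,\phi_i+h]$, we have $|T(\phi_i)|\le|T(t)|+\int_{\phi_i}^{\phi_i+h}|T'(u)|\dd u$. So $|T(\phi_i)|$ is at most the mean value of $|T|+h|T'|$ on this interval. These intervals tile $\T$. By Jensen's inequality, the left-hand side of~\eqref{nik1} is therefore at most $\Vert T\Vert_p+h\Vert T'\Vert_p$, and Bernstein's inequality gives~\eqref{nik1}. For $Q$, apply~\eqref{nik1} in each variable.
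\end{proof}

Let $S_RG$ be the partial sum of the Fourier series of $G$ over $R$.

\begin{lemma}\label{sums}
For all $G\in L_p(\T^2)$, we have $\Vert S_RG\Vert_p\le CK_p(m,n)\Vert G\Vert_p$.
\end{lemma}

\begin{proof}
Let $a,b\in\Z$, and let an interval $I$ contain at most $N$ integers. The operator $S$ with the Fourier multiplier $\chi_I(ak+bl)$ is
$$
SG(z)=\int_\T G\big(z-t(a,b)\big)\sum_{\nu\in I}e^{\ii\nu t}\dd t.
$$
Thus $(SG)_z=s_IG_z$, where $G_z(t)=G(z+t(a,b))$. Applying~\eqref{riesz} in $t$ and then taking the $L_p$-norm in $z$, we see that the norm of $S$ in $L_p(\T^2)$ is at most $\sigma_p(N)$.

By symmetry, we may assume that $m\le n$. With $I=[mn,3mn)$, we claim that
\begin{equation}\label{rhomb}
\chi_R(k,l)=\widehat\kappa\Big(\frac l{4n}\Big)\,\chi_{(-m,m)}(k)\,\Big(1-\chi_I(n|k|+ml)-\chi_I(n|k|-ml)\Big).
\end{equation}
If $|k|\ge m$ or $|l|\ge2n$, both sides vanish. Otherwise $n|k|-m|l|<mn$ and $n|k|+m|l|<3mn$, so the last factor equals $\chi_R(k,l)$. Since the first factor equals $1$ on $R$, the claim follows.

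The first factor in~\eqref{rhomb} is the multiplier of $M_{1/(4n)}$ acting in $\psi$. Split $(-m,m)$ into $(-m,0)$ and $[0,m)$. On each part $|k|$ is linear, so all the remaining indicators are multipliers of the type considered above. Hence the norm of $S_R$ is at most
$$
\Vert\kappa\Vert_{L_1(\R)}\cdot2\sigma_p(m)\big(1+2\sigma_p(2mn)\big).
$$
This is at most $CK_p(m,n)$, because $2mn+1\le(n+1)^3$.
\end{proof}

\begin{lemma}\label{mz}
For all $T\in\Tp$, we have $\Vert T\Vert_p\le CK_p(m,n)\Vert T\Vert_{p,\La}$.
\end{lemma}

\begin{proof}
Let $\mu(G)$ be the mean value of $G$ over $\La$. The set $\La$ is the subgroup of $\T^2$ generated by $(\pi/m,\pm\pi/n)$. So $\mu(e^{\ii(k\phi+l\psi)})=0$ unless both numbers $k/m\pm l/n$ are even integers. In the region $|k|/m+|l|/n<2$, this exception occurs only for $k=l=0$. Therefore,
\begin{equation}\label{quad}
\mu(TQ)=\int_{\T^2}TQ\qquad\text{for all}\quad T\in\Tp,\ Q\in\Tp_R.
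\end{equation}

Write $T=T_0+c\cos n\psi$ with $T_0\in\Tp_R$. We have $\cos^2n\psi=1$ on $\La$, and $\mu(T_0\cos n\psi)=0$ by~\eqref{quad}. Hence $|c|=|\mu(T\cos n\psi)|\le\Vert T\Vert_{p,\La}$.

Now let $1/p+1/q=1$ and $\Vert G\Vert_q\le1$. Using $R=-R$, \eqref{quad}, H\"older's inequality, \eqref{norms}, and Lemmas~\ref{nik} and~\ref{sums}, we obtain
\begin{equation*}
\begin{split}
\Big|\int_{\T^2}T_0G\Big|=\Big|\int_{\T^2}T\,S_RG\Big|=|\mu(T\,S_RG)|
&\le\Vert T\Vert_{p,\La}\Vert S_RG\Vert_{q,\La}\\
&\le CK_q(m,n)\Vert T\Vert_{p,\La}.
\end{split}
\end{equation*}
Since $K_q=K_p$, the supremum over $G$ gives the required bound for $\Vert T_0\Vert_p$. It remains to add $|c|$.
\end{proof}

\subsection{Jackson-Stechkin means}\label{secJ}

Let $f$ and $p$ be as in Theorem~\ref{main}, and put $F=f^*$. We may assume that $\Omega<\infty$.

Then all sections of $F$ are measurable, so the integrals below exist at every point. Indeed, $F(\cdot,\psi)$ is continuous if $r\ge1$ and has bounded variation if $r=s=0$. If $r=0<s$, it has bounded variation for almost all $\psi$, and the other sections are pointwise limits of these, because $F$ is continuous in $\psi$. The same argument applies to $F(\phi,\cdot)$.

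For periodic functions, let $V$ and $H$ denote the variations over a period and over a period square. The derivatives of $F$ are even or odd in each variable, and the cosine is monotone on $[0,\pi]$. Thus,
\begin{equation}\label{var}
\begin{split}
V(F^{(r,0)}(\cdot,\psi))&=2V_{1,J}(\widetilde D^{(r,0)}f)(\cos\psi),\\
H(F^{(r,s)})&=4H_{J^2}(\widetilde D^{(r,s)}f),
\end{split}
\end{equation}
and similarly for $V(F^{(0,s)}(\phi,\cdot))$.

Let $\D_hg(\phi)=g(\phi+h)-g(\phi)$. An additional index $1$ or $2$ indicates the variable in which the difference is taken. Define
$$
A_1=\int_\R\kappa(t)(-\D_{t/m,1})^{r+1}\dd t,\qquad A_2=\int_\R\kappa(\tau)(-\D_{\tau/n,2})^{s+1}\dd\tau,
$$
and $U_1={\rm Id}-A_1$, $U_2={\rm Id}-A_2$. By the binomial formula and $\int_\R\kappa=1$, the operator $U_1$ is $\sum_{\nu=1}^{r+1}(-1)^{\nu+1}\binom{r+1}{\nu}M_{\nu/m}$ acting in $\phi$. So it is the convolution with a polynomial of degree less than $m/2$, and its norm in $L_p(\T)$ is at most $C$. The same holds for $U_2$ with $n$ in place of $m$. In particular, $U_1U_2F\in\Tp_R$.

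\begin{lemma}\label{diff}
For every grid and every $\psi\in\T$, we have
\begin{align}
\sum_i|A_1F(\phi_i,\psi)|&\le Cm^{-r}V(F^{(r,0)}(\cdot,\psi)),\label{d1}\\
\sum_{i,j}|A_1A_2F(\phi_i,\psi_j)|&\le Cm^{-r}n^{-s}H(F^{(r,s)}).\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Let $h=t/m$ and $\eta=\tau/n$. For periodic functions $g$ and $G$ and every grid,
\begin{equation}\label{first}
\begin{split}
\sum_i|\D_hg(\phi_i)|&\le(1+|t|)V(g),\\
\sum_{i,j}|\D_{h,1}\D_{\eta,2}G(\phi_i,\psi_j)|&\le(1+|t|)(1+|\tau|)H(G).
\end{split}
\end{equation}
Indeed, if $|t|,|\tau|\le1$, the increments are taken over non-overlapping intervals within one period in each variable, so the sums are at most $V(g)$ and $H(G)$. In general, write $\D_h$ as a sum of $N=1+\lfloor|t|\rfloor$ translates of $\D_{h/N}$, do the same for $\D_\eta$, and note that a translate of a grid is a grid.

If $g^{(r)}$ is bounded, the fundamental theorem of calculus gives
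\begin{equation}\label{ftc}
\D_h^{r+1}g(\phi)=h^r\int_{[0,1]^r}\D_hg^{(r)}\big(\phi+h(u_1+\dots+u_r)\big)\dd u,
\end{equation}
with no integration for $r=0$. That is, $\D_h^{r+1}g$ is $h^r$ times an average of translates of $\D_hg^{(r)}$. Since~\eqref{first} holds for all grids,
$$
\sum_i|\D_h^{r+1}g(\phi_i)|\le m^{-r}(1+|t|)^{r+1}V(g^{(r)}).
$$
(This is trivial if $g^{(r)}$ is unbounded.) Take $g=F(\cdot,\psi)$ and integrate against $|\kappa(t)|$ to get~\eqref{d1}.

Next, apply~\eqref{ftc} to $F^{(0,s)}$ in $\phi$. As $F^{(r,s)}$ is bounded, this shows that $\partial_\psi^s\D_{h,1}^{r+1}F$ is bounded, so we can apply~\eqref{ftc} to $\D_{h,1}^{r+1}F$ in $\psi$. We find that $\D_{h,1}^{r+1}\D_{\eta,2}^{s+1}F$ is $h^r\eta^s$ times an average of translates of $\D_{h,1}\D_{\eta,2}F^{(r,s)}$. By~\eqref{first},
$$
\sum_{i,j}|\D_{h,1}^{r+1}\D_{\eta,2}^{s+1}F(\phi_i,\psi_j)|\le m^{-r}n^{-s}(1+|t|)^{r+1}(1+|\tau|)^{s+1}H(F^{(r,s)}).
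$$
Integration against $|\kappa(t)\kappa(\tau)|$ yields~\eqref{d2}.
\end{proof}

\begin{lemma}\label{jack}
We have $\Vert F-U_1U_2F\Vert_{p,*}\le C\Omega$.
\end{lemma}

\begin{proof}
By Fubini's theorem, our operators in different variables commute. Expanding ${\rm Id}=(U_1+A_1)(U_2+A_2)$, we get
\begin{equation}\label{split}
F-U_1U_2F=U_2A_1F+U_1A_2F+A_1A_2F.
\end{equation}
For each $i$, the function $U_2A_1F(\phi_i,\cdot)$ is a polynomial of degree less than $n$ whose $L_p$-norm is at most $C\Vert A_1F(\phi_i,\cdot)\Vert_p$. We use~\eqref{nik1} in $\psi$, then the inequality $\sum|a_i|^p\le(\sum|a_i|)^p$, and then~\eqref{d1} and~\eqref{var}:
\begin{equation*}
\begin{split}
\frac1{4mn}\sum_{i,j}|U_2A_1F(\phi_i,\psi_j)|^p&\le\frac Cm\int_\T\sum_i|A_1F(\phi_i,\psi)|^p\dd\psi\\
&\le Cm^{-rp-1}\Vert V_{1,J}(\widetilde D^{(r,0)}f)\Vert_{L_{p,w}(J)}^p.
\end{split}
\end{equation*}
This gives the first term of $\Omega$. In the same way, $U_1A_2F$ gives the second one. Finally, by the same inequality for sums, \eqref{d2}, and~\eqref{var},
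$$
\Vert A_1A_2F\Vert_{p,*}\le C(mn)^{-1/p}m^{-r}n^{-s}H_{J^2}(\widetilde D^{(r,s)}f),
$$
which is the third term.
\end{proof}

\subsection{Proofs of the theorem and the corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=(\L_{m,n}f)^*$ and $T=U_1U_2F$. By~\eqref{interp}, the polynomial $T-L$ belongs to $\Tp$ and equals $T-F$ on $\La$. Hence Lemma~\ref{mz}, \eqref{norms}, and Lemma~\ref{jack} give
\begin{equation*}
\begin{split}
\Vert F-L\Vert_p&\le\Vert F-T\Vert_p+CK_p(m,n)\Vert T-F\Vert_{p,\La}\\
&\le CK_p(m,n)\Vert F-T\Vert_{p,*}\le CK_p(m,n)\,\Omega.
\end{split}
\end{equation*}
This is~\eqref{est}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $a,b\in\{0,1\}$, the chain rule shows that the two expressions differ by the factor $(-1)^{a+b}$. If $f\in HBV(J^2)$, then $V_{1,J}(f)$ is bounded, since $V_{1,J}(f)(y)\le V_{1,J}(f)(y_0)+H_{J^2}(f)$ for all $y,y_0\in J$. The same is true of $V_{2,J}(f)$. So~\eqref{int} follows from the case $r=s=0$.
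\end{proof}

\subsection{Final remarks}

For $p=\infty$, Lemma~\ref{mz} and~\eqref{interp} show that the Lebesgue constant of $\L_{m,n}$ is at most $C\log(m+1)\log(n+1)$. Thus Subsection~4.1 also contains a short proof of the bivariate upper bound of~\cite{DEKL}.

Differentiability was used only through~\eqref{ftc}, the continuity it implies, and the parity of the derivatives. The proof is therefore unchanged if the last derivative in each variable is taken to be a representative, of the appropriate parity, of the almost everywhere derivative of an absolutely continuous function.

The paper~\cite{KLP} contains further estimates, among them bounds in terms of Ditzian-Totik moduli of smoothness and best approximations. These are not treated here.

\end{document}
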